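\documentclass[preprint,aps,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{{\cal P}}
\newcommand{\bP}{\overline{\cal P}}
\newcommand{\bC}{\overline{C}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\bchi}{\overline{\chi}}
\newcommand{\pa}{\partial}
\begin{document}
\title{Note on the dual BRST Symmetry in Non-Abelian Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two-dimensional U(1) gauge theory the dual BRST charge is known to be the
BRST charge written in other ghost variables. We determine what becomes of this
statement for an arbitrary compact gauge group. First we construct, in closed
form and in a gauge independent way, a canonical transformation that exchanges
the two charges. It preserves the gauge-fixed Hamiltonian in the Abelian theory
and in non-Abelian BF theory. Then we prove that in non-Abelian Yang-Mills
theory, for every value of the gauge parameter, no translation invariant power
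series in the fields, however nonlocal, preserves energy and momentum and takes
the dual charge into a combination of the BRST and anti-BRST charges. In this
sense the dual symmetry of Yang-Mills theory is an independent symmetry.
\end{abstract}
\pacs{11.15.-q, 11.10.Ef, 11.30.Ly}
\maketitle

\section{Introduction}

Once a gauge has been fixed, what remains of gauge invariance is the BRST
symmetry \cite{BRST}. Its generator can be obtained as a Noether charge of the
gauge-fixed Lagrangian. It can also be built directly from the constraints, as in
the Hamiltonian formalism of Batalin, Fradkin and Vilkovisky (BFV)
\cite{BFV,HT}. The second construction fixes the charge only up to a canonical
transformation of the extended phase space. When a gauge-fixed action turns out
to have a further nilpotent invariance, one must therefore ask whether it is just
BRST invariance in other variables.

Several invariances of this kind are known. Those found in QED by Lavelle and
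McMullan \cite{LM}, Tang and Finkelstein \cite{TF}, and Yang and Lee \cite{YL}
are nonlocal or noncovariant. In two dimensions Malik found one that is both
local and covariant, the dual BRST symmetry, for the U(1) theory \cite{Malik1}
and for Yang-Mills theory \cite{Malik2}. He also related the two symmetries by
discrete substitutions modelled on the Hodge star \cite{Malik3}. The rule that he
extended to the non-Abelian theory acts on the derivatives $\pa_\mu$ themselves,
so it is not a transformation of the phase space variables.

In Abelian theories the question has been answered. Rabello and Gaete \cite{RG}
and Rivelles \cite{Riv} traced the QED symmetries back to changes of ghost
variables. Gaete \cite{Gaete} showed that the dual charge of the two-dimensional
U(1) theory arises from the BRST charge by a canonical transformation of the
ghosts. Canonical transformations have since been found for the rigid rotor and
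the Abelian two-form \cite{RM}, and for a class of mechanical systems with
commuting constraints \cite{MRT}. Rivelles also obtained nonlocal forms of the
BRST transformations of QCD, but he left field dependent and non-Abelian changes
of ghost variables as an open problem \cite{Riv}. To our knowledge the status of
the non-Abelian dual symmetry has remained undecided.

The transformation of Ref.~\cite{Gaete} has two properties: it takes one charge
into the other, and it preserves the gauge-fixed Hamiltonian. It is the second
property that makes the conservation of the dual charge a consequence of BRST
invariance. We show that the first property extends to every compact gauge group,
exactly in the coupling. The second can be achieved if and only if the theory is
Abelian or of BF type.

In Sect.~II we set up the BFV formalism and write down the charges. In Sect.~III
we construct the canonical transformation. In Sect.~IV we prove that in
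Yang-Mills theory no transformation has both properties. The analysis is
classical throughout.

\section{General Considerations on the BFV-BRST Formalism in Two Dimensions}

All fields take values in a compact Lie algebra with real, totally antisymmetric
structure constants $f^{abc}$. We write $X\cdot Y=X^aY^a$ and
$[X,Y]^a=f^{abc}X^bY^c$, so that $X\cdot[Y,Z]=[X,Y]\cdot Z$ for any Grassmann
parities. For odd fields, $X\cdot Y=-Y\cdot X$, $[X,Y]=[Y,X]$, and $X\cdot[Y,Z]$
is totally symmetric. The metric is $(+,-)$ and $D_\mu=\pa_\mu+g[A_\mu,\;]$. We
abbreviate $\pa=\pa_1$, $D=D_1$ and $\int=\int_{-\infty}^{\infty}dx$.

The gauge-fixed Lagrangian is
\begin{equation}
{\cal L}=E\cdot F_{01}-\frac{\kappa}{2}E^2+B\cdot\pa^\mu A_\mu+\frac{\xi}{2}B^2
+\pa^\mu\bC\cdot D_\mu C , \label{lag}
\end{equation}
where the customary factor $i$ has been absorbed in $\bC$. For $\kappa\neq0$,
elimination of $E$ gives Yang-Mills theory, with the usual normalization at
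$\kappa=1$. For $\kappa=0$ we have BF theory. The gauge parameter $\xi$ is any
real number; $\xi=0$ is the Landau gauge and $\xi=\kappa$ the Feynman gauge.

The momenta of $A_1$ and $A_0$ are $E$ and $B$, and those of $C$ and $\bC$ are
$\cP=\pa_0\bC$ and $\bP=D_0C$. Denoting these eight fields by $z$, the canonical
action is $\int dt\,(\theta(\dot z)-H)$, with
\begin{align}
\theta(\delta z)&=\int\left(E\cdot\delta A_1+B\cdot\delta A_0+\cP\cdot\delta C
+\delta\bC\cdot\bP\right), \label{theta}\\
H&=\int\Big(\frac{\kappa}{2}E^2-\frac{\xi}{2}B^2+B\cdot\pa A_1+E\cdot DA_0
+gA_0\cdot[\cP,C]+\cP\cdot\bP+\pa\bC\cdot DC\Big). \label{ham}
\end{align}
The total momentum is $K=\theta(\pa z)$. The flow generated by an even functional
is found by putting that functional in place of $H$ in the canonical action. An
odd charge, multiplied on the left by an odd constant $\varepsilon$, generates in
this way a variation $\delta=\varepsilon s$.

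The BRST charge is
\begin{equation}
\Omega=\int\Big(E\cdot DC+\frac g2\,\cP\cdot[C,C]+B\cdot\bP\Big), \label{brst}
\end{equation}
and its nonvanishing variations are
\begin{gather}
sA_1=DC,\qquad sA_0=\bP,\qquad sE=g[E,C],\nonumber\\
sC=-\frac g2[C,C],\qquad s\bC=B,\qquad s\cP=DE-g[\cP,C]. \label{s}
\end{gather}
The Hamiltonian has the BFV form
\begin{equation}
H=\frac\kappa2\int E^2+s\Psi,\qquad
\Psi=\int\Big(-\cP\cdot A_0+\bC\cdot\big(\pa A_1-\frac\xi2B\big)\Big). \label{psi}
\end{equation}
The action is also invariant under the anti-BRST transformation \cite{anti},
$\bar sA_\mu=D_\mu\bC$, $\bar s\bC=-\frac g2[\bC,\bC]$, $\bar sC=-B-g[\bC,C]$,
$\bar sB=g[B,\bC]$, $\bar sE=g[E,\bC]$. Its generator is
\begin{equation}
\bO=\int\Big(E\cdot D\bC+B\cdot\big(\cP+g[A_0,\bC]\big)+g\,\cP\cdot[\bC,C]
-\frac g2[\bC,\bC]\cdot\bP\Big). \label{antibrst}
\end{equation}

Finally, the dual BRST charge of Ref.~\cite{Malik2} reads in these variables
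\begin{equation}
\Omega^\bot=\int\left(E\cdot\cP+B\cdot\pa\bC\right). \label{dual}
\end{equation}
Its nonvanishing variations are
\begin{equation}
s^\bot A_1=\cP,\qquad s^\bot A_0=\pa\bC,\qquad s^\bot C=-E,\qquad
s^\bot\bP=-\pa B. \label{sdual}
\end{equation}
They are nilpotent and leave (\ref{ham}) invariant. With $\cP=\pa_0\bC$ they also
leave $\pa^\mu A_\mu$ invariant.

Since $D$ will be inverted, we need boundary conditions. We take
$A_0,A_1,E,B,\cP,\bP,\pa C$ and $\pa\bC$ to be Schwartz functions. The phase
space ${\cal M}_-$ is defined by requiring $C$ and $\bC$ to vanish at
$x=-\infty$, and ${\cal M}_+$ by requiring them to vanish at $x=+\infty$. All the
functionals above are defined on both spaces.

\section{Dual BRST Symmetry from a Canonical Transformation}

Consider the map $T:{\cal M}_-\to{\cal M}_+$ that leaves $A_0$, $A_1$ and $B$
unchanged and acts on the other variables by
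\begin{gather}
C'(x)=\int_x^\infty dy\,U(x,y)\cP(y),\qquad \cP'=DC,\nonumber\\
\bC'(x)=-\int_x^\infty dy\,\bP(y),\qquad \bP'=-\pa\bC,\qquad E'=E+g[C,C'].
\label{T}
\end{gather}
Here $U$ is the adjoint Wilson line, defined by $D_xU(x,y)=0$ and $U(y,y)=1$.
Thus
\begin{equation}
DC'=-\cP,\qquad \pa\bC'=\bP .
\end{equation}
For $g=0$ this is the transformation of Ref.~\cite{Gaete}, up to conventional
phases. The choice of $DC$ as a new variable is an instance of the abelianization
of constraints, which in general is available only locally \cite{HT}. We claim
the following.

\emph{For every compact gauge algebra and every $g$, the map $T$ is an invertible
canonical transformation. It does not depend on $\Psi$, and it satisfies}
\begin{gather}
\Omega^\bot\circ T=\Omega,\qquad \Omega\circ T=-\Omega^\bot,\qquad K\circ T=K,
\label{main1}\\
H\circ T=H-\frac{\kappa g}{2}\,s\!\int C\cdot[C',C'] . \label{main2}
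\end{gather}

The unprimed ghosts vanish rapidly at one end of the line and the primed ghosts
at the other. Hence $[C,C']$ is a Schwartz function, and none of the integrations
by parts below leaves a boundary term. If we apply (\ref{T}) a second time, with
the integrals running to $-\infty$, we get $C''=-C$, $\bC''=-\bC$, $\cP''=-\cP$,
$\bP''=-\bP$ and $E''=E$. So $T$ is invertible and, like the Hodge star, squares
to a sign.

To see that it is canonical, use $\delta(DC)=D\delta C+g[\delta A_1,C]$ to find
\begin{align}
\int\cP'\cdot\delta C'&=\delta\!\int DC\cdot C'
+\int\big(\cP\cdot\delta C-g[C,C']\cdot\delta A_1\big),\nonumber\\
\int\delta\bC'\cdot\bP'&=\delta\!\int\bP\cdot\bC+\int\delta\bC\cdot\bP .
\end{align}
The shift of $E$ cancels the term in $\delta A_1$, so $\theta$ changes by a total
variation. For $\delta=\pa$ this variation vanishes, which gives $K\circ T=K$.

Turning to the charges, we have
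\begin{equation}
\int[C,C']\cdot DC=\frac12\int C'\cdot D[C,C]=\frac12\int\cP\cdot[C,C],
\end{equation}
and therefore
\begin{equation}
\Omega^\bot\circ T=\int\big(E\cdot DC+g[C,C']\cdot DC+B\cdot\bP\big)=\Omega .
\end{equation}
In the same way,
\begin{equation}
\Omega\circ T=-\Omega^\bot+\frac g2\int\big(C\cdot D[C',C']+DC\cdot[C',C']\big)
=-\Omega^\bot .
\end{equation}

In the Hamiltonian (\ref{ham}) the last two terms are interchanged by $T$. The
terms containing $A_0$ add up to $-\int A_0\cdot(DE-g[\cP,C])$, and they are
invariant because
\begin{equation}
DE'-g[\cP',C']=DE+g[C,DC']=DE-g[\cP,C]. \label{gauss}
\end{equation}
We are left with $H\circ T-H=\frac\kappa2\int(E'^2-E^2)$. Now apply $s$ to
$DC'=-\cP$ and use (\ref{gauss}). The result is $D(sC'+E')=0$, so the boundary
condition gives $sC'=-E'$, and hence $sE'=0$. It follows that
$s(E'\cdot C')=-E'^2$ and $s(E\cdot C')=-E^2$. Subtracting these relations yields
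(\ref{main2}), and the claim is proved.

The map $T$ changes the bosonic variables only by a ghost bilinear, and for
$gf^{abc}\ne0$ some such change is unavoidable. If all of them were left fixed,
the new ghosts would have vanishing brackets with $E$. Then $\Omega^\bot\circ T$
could not depend on $A_1$, whereas $\Omega$ does.

Equation (\ref{main2}) shows that $T$ preserves $H$, for every $\xi$, when
$\kappa gf^{abc}=0$. The conclusion of Ref.~\cite{Gaete} thus holds in full for
non-Abelian BF theory. In Yang-Mills theory it shows less: the dual symmetry of
the covariant gauge is the BRST symmetry of a different, nonlocal gauge, whose
gauge-fixing function is $\Psi-\frac{\kappa g}{2}\int C\cdot[C',C']$. One might
hope to avoid this change of gauge by a better choice of $T$, or by starting from
the anti-BRST charge. We now exclude both possibilities.

\section{Independence of the Dual BRST Symmetry}

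We call a transformation $\phi$ \emph{admissible} if it preserves Grassmann
parity and is given in momentum space by a formal power series
\begin{equation}
z'^I(k)=\sum_{n\ge1}\int d^nk\;\delta\Big(k-\sum_ik_i\Big)\,
\phi^I_{J_1\dots J_n}(k_1,\dots,k_n)\,z^{J_1}(k_1)\cdots z^{J_n}(k_n),
\label{adm}
\end{equation}
whose kernels are arbitrary complex measurable functions. It may mix all the
fields and be arbitrarily nonlocal. It need not respect ghost number, Lorentz
invariance or the global gauge group, and it need not converge. Substituting
(\ref{adm}) in one of our functionals gives, at each order, a finite sum of
products of kernels, which is defined almost everywhere. Two functionals are
equal when their graded symmetrized kernels agree almost everywhere on
$\sum k_i=0$. All identities below are meant in this sense; in particular
$\pa=ik$ is invertible. Our result is the following.

\emph{Let $\xi$ be any real number. An admissible transformation such that}
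\begin{equation}
H\circ\phi=H,\qquad K\circ\phi=K,\qquad
\Omega^\bot\circ\phi=p\,\Omega+q\,\bO \label{hyp}
\end{equation}
\emph{for some complex constants $p,q$ exists if and only if
$\kappa gf^{abc}=0$.}

An admissible canonical transformation commutes with translations, so it
satisfies the second condition automatically. We do not assume, however, that
$\phi$ is canonical.

The expansion of $T$ in powers of $A_1$ is admissible, with rational kernels. The
derivation in Sect.~III used only integration by parts, so it applies to this
expansion and proves the ``if'' part. From now on we assume that $\kappa g\neq0$,
that $|f|^2\equiv f^{abc}f^{abc}>0$, and that (\ref{hyp}) holds, and we seek a
contradiction. The guiding idea comes from the theory of normal forms
\cite{Arnold}: resonant interactions restrict the possible changes of variables.
In one space dimension all massless waves that move in the same direction are
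resonant.

\subsection{Reduction to waves moving in one direction}

Put $\mu=\kappa-\xi$ and $\nu=\kappa+\xi$, and introduce the linear coordinates
\begin{align}
\beta&=E+B, & \sigma&=\pa(A_0+A_1)+\tfrac14\nu\gamma, &
\chi_\pm&=\tfrac12(C\pm\pa^{-1}\bP),\nonumber\\
\gamma&=E-B, & \rho&=\pa(A_0-A_1)+\tfrac14\nu\beta, &
\bchi_\pm&=\tfrac12(\bC\pm\pa^{-1}\cP).
\end{align}
The linearized equations of motion are $\dot\chi_\pm=\pm\pa\chi_\pm$,
$\dot{\bchi}_\pm=\pm\pa\bchi_\pm$, and
\begin{equation}
\dot\beta=\pa\beta,\qquad \dot\sigma=\pa\sigma+\tfrac12\mu\,\pa\beta,\qquad
\dot\gamma=-\pa\gamma,\qquad \dot\rho=-\pa\rho-\tfrac12\mu\,\pa\gamma .
\end{equation}
Let $L(k)$ be the linear part of $\phi$. It preserves the quadratic form $K$,
whose matrix is proportional to $k$ times the symplectic matrix. So $L$ is
invertible and symplectic. It also preserves the quadratic part of $H$, and hence
it commutes with the linearized evolution. The latter has the single eigenvalue
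$ik$ on the block $(\beta,\sigma,\chi_+,\bchi_+)$ and $-ik$ on the block
$(\gamma,\rho,\chi_-,\bchi_-)$. Therefore $L$ does not mix these two blocks.

Write $\chi,\bchi$ for $\chi_+,\bchi_+$. Consider configurations in which
$\chi,\bchi$ are of order $\tau$, the bosonic fields are of order $\tau^2$, and
$\chi_-,\bchi_-$ are of order $\tau^3$. Since $\phi$ preserves parity and $L$ is
block diagonal, the image of such a configuration is of the same kind. To leading
order in $\tau$, the pair $(\chi',\bchi')$ is an invertible linear function of
$(\chi,\bchi)$. Each of the pairs $(\beta',\sigma')$ and $(\gamma',\rho')$ is an
invertible linear function of the corresponding unprimed pair, plus a term
quadratic in $\chi,\bchi$.

We now expand (\ref{hyp}) in $\tau$. From (\ref{theta}) and (\ref{ham}) one has
exactly
\begin{equation}
\begin{split}
H-K=\int\Big(&\frac\kappa2E^2-\frac\xi2B^2
-(A_0-A_1)\cdot\big(DE-\pa B-g[\cP,C]\big)\\
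&+(\cP-\pa\bC)\cdot(\bP-DC)\Big).
\end{split}
\end{equation}
The leading term is of order $\tau^4$ and equals
\begin{equation}
\int\Big(\frac\mu8(\beta^2+\gamma^2)+\rho\cdot(\gamma-gj)
+\frac{g\nu}{4}\,\beta\cdot j\Big),\qquad j\equiv\pa^{-1}[\pa\bchi,\chi].
\end{equation}
As a function of $(\gamma,\rho)$ this has a unique stationary point, at which
$\gamma=gj$. The stationary value is unaffected by an invertible affine change of
$(\gamma,\rho)$. Invariance of $H-K$ therefore implies
\begin{equation}
\int\big(\mu\beta'^2+2g\nu\,\beta'\cdot j'+\mu g^2j'^2\big)
=\int\big(\mu\beta^2+2g\nu\,\beta\cdot j+\mu g^2j^2\big), \label{A}
\end{equation}
where $j'=\pa^{-1}[\pa\bchi',\chi']$. Invariance of $K$ gives, at order $\tau^2$,
\begin{equation}
\int\pa\bchi'\cdot\pa\chi'=\int\pa\bchi\cdot\pa\chi . \label{B}
\end{equation}

For odd fields $u,v$ define $Y(u,v)=\int\pa u\cdot[v,v]$. Integration by parts
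gives $Y(v,v)=0$ and
\begin{equation}
\int\pa v\cdot[v,u]=-\tfrac12Y(u,v),\quad
\int j\cdot\pa\chi=-Y(\bchi,\chi),\quad
\int j\cdot\pa\bchi=\tfrac12Y(\chi,\bchi). \label{Y}
\end{equation}
By (\ref{brst}), (\ref{antibrst}) and (\ref{dual}), the last condition in
(\ref{hyp}) then reads, at order $\tau^3$,
\begin{equation}
\int\beta'\cdot\pa\bchi'=\int\beta\cdot\pa(p\chi+q\bchi)
+\frac{gp}{2}\,Y(\bchi,\chi)-gq\,Y(\chi,\bchi). \label{C}
\end{equation}
We shall show that (\ref{A}), (\ref{B}) and (\ref{C}) are incompatible.

Since $L$ is invertible, $p$ and $q$ cannot both vanish. Ghost number scaling
preserves $H$ and $K$, so we may assume that either $p=1$ or $(p,q)=(0,1)$. Set
\begin{equation}
\zeta=p\chi+q\bchi,\qquad
\eta=\begin{cases}-\bchi& \text{if } p=1,\\ \chi& \text{if } p=0.\end{cases}
\end{equation}
Then $\zeta$ and $\eta$ are independent variables, and
$\pa\bchi\cdot\pa\chi=\pa\zeta\cdot\pa\eta$. For a matrix function $R(k)$ let
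$R^t(k)=R(-k)^T$, so that $\int Ru\cdot v=\int u\cdot R^tv$.

The right side of (\ref{C}) does not contain $\sigma$, and $\bchi'$ takes
arbitrary values. Hence $\beta'$ does not contain $\sigma$, and its coefficient
$R(k)$ of $\beta$ is invertible. The terms of (\ref{C}) linear in $\beta$ now fix
$\bchi'$, and the $\zeta\eta$ terms of (\ref{B}) fix the coefficient of $\eta$ in
$\chi'$. We obtain
\begin{equation}
\beta'=R\beta+Q,\qquad \bchi'=S\zeta,\qquad \chi'=R\eta+V\zeta,\qquad
S=(R^t)^{-1}, \label{lin}
\end{equation}
where $V(k)$ is some matrix function and $Q$ is quadratic in $\chi,\bchi$.

\subsection{Gauges with $\xi\neq\kappa$}

Here $\mu\ne0$, and the $\beta^2$ terms of (\ref{A}) give $R^tR=1$, that is,
$S=R$. The right side of (\ref{A}) is stationary in $\beta$ only at
$\beta=-g\nu j/\mu$, and the left side only at $\beta'=-g\nu j'/\mu$. These
points must correspond. Equating the stationary values and using
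$\nu^2-\mu^2=4\kappa\xi$, we get
\begin{equation}
\xi\int j'^2=\xi\int j^2 . \label{quartic}
\end{equation}
Inserting the stationary points in (\ref{C}) and using (\ref{Y}), we get
\begin{equation}
\nu\,Y(\chi',\bchi')=-p(3\kappa+\xi)\,Y(\bchi,\chi)+q(3\kappa-\xi)\,Y(\chi,\bchi),
\end{equation}
or, in terms of $\zeta$ and $\eta$,
\begin{equation}
\nu\,Y(R\eta+V\zeta,R\zeta)=
\begin{cases}
(3\kappa+\xi)\,Y(\eta,\zeta)-2q\xi\,Y(\zeta,\eta)&\text{if } p=1,\\
(3\kappa-\xi)\,Y(\eta,\zeta)&\text{if } p=0.
\end{cases} \label{cubic}
\end{equation}
Let $\lambda=3\kappa\pm\xi$ be the coefficient of $Y(\eta,\zeta)$. The
$\eta\zeta\zeta$ terms require
\begin{equation}
\nu f^{a'b'c'}R_{a'a}(k_1)R_{b'b}(k_2)R_{c'c}(k_3)=\lambda f^{abc},\qquad
k_1+k_2+k_3=0 . \label{RRR}
\end{equation}
Multiply this by the same equation at momenta $-k_i$ and sum over $a,b,c$. Since
$R(k)R(-k)^T=1$, the result is $\nu^2|f|^2=\lambda^2|f|^2$. For $p=0$ this is
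impossible, because $\lambda^2-\nu^2=8\kappa\mu$. For $p=1$ we have
$\lambda^2-\nu^2=4\kappa(2\kappa+\xi)$, which leaves only $\xi=-2\kappa$.

In that gauge the $\eta\eta\zeta$ terms of (\ref{cubic}) force $q=0$. Moreover
$\lambda=-\nu\ne0$, so (\ref{RRR}) says that $[Ru,Rv]=-R[u,v]$. By (\ref{lin}),
$j'$ then equals $R\,\pa^{-1}[\bchi,\pa\chi]$ plus terms quadratic in $\chi$. The
part of (\ref{quartic}) with two $\bchi$'s becomes
\begin{equation}
\int\big(\pa^{-1}[\pa\bchi,\chi]\big)^2-\int\big(\pa^{-1}[\bchi,\pa\chi]\big)^2=0 .
\label{four}
\end{equation}
The coefficient of $\bchi^a(k_1)\chi^b(k_2)\bchi^c(k_3)\chi^d(k_4)$ on the left
is $r f^{eab}f^{ecd}$, where
\begin{equation}
r=\frac{k_1k_3-k_2k_4}{(k_1+k_2)(k_3+k_4)}=\frac{k_1+k_4}{k_1+k_2}.
\end{equation}
This coefficient is symmetric under exchange of the two pairs $\bchi\chi$. Its
graded symmetrization is therefore proportional to
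$rf^{eab}f^{ecd}-r^{-1}f^{ead}f^{ecb}$. Setting $c=a$, $d=b$ and summing gives
$(r-r^{-1})|f|^2$, which is nonzero almost everywhere. This contradicts
(\ref{four}).

\subsection{The Feynman gauge}

Now $\mu=0$ and $\nu=2\kappa\neq0$. Equation (\ref{A}) splits into
\begin{equation}
\int R\beta\cdot j'=\int\beta\cdot j,\qquad \int Q\cdot j'=0 . \label{F}
\end{equation}

Suppose first that $p=1$. The terms $\beta^a(k_1)\eta^b(k_2)\zeta^c(k_3)$ of the
first equation give
\begin{equation}
f^{a'b'c'}R_{a'a}(k_1)R_{b'b}(k_2)S_{c'c}(k_3)=-\frac{k_2}{k_3}f^{abc}.
\end{equation}
The left side is odd under $(a,k_1)\leftrightarrow(b,k_2)$. The right side is odd
only if $k_1=k_2$, so we have a contradiction.

It remains to treat $(p,q)=(0,1)$, where $\bchi'=S\bchi$. Let $M$ be the part of
$R^{-1}Q$ that contains one $\bchi$ and one $\chi$. The first equation of
(\ref{F}) says that $R^tj'=j$. The second equation, together with (\ref{C}) at
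$\beta=0$, then gives
\begin{equation}
\int M\cdot j=0,\qquad \int(M+2gj)\cdot\pa\bchi=0 . \label{M}
\end{equation}
Write the coefficient of $\bchi^a(k_1)\chi^b(k_2)$ in $M^e$ as
$M^e_{ab}(k_1,k_2)\,k_1/(k_1+k_2)$. In this notation $j^e$ corresponds to
$f^{eab}$. Define
\begin{equation}
m(k_1,k_2)=f^{eab}M^e_{ab}(k_1,k_2)/|f|^2 .
\end{equation}
After graded symmetrization, the first condition in (\ref{M}) reads
\begin{equation}
\frac{M^e_{ab}(k_1,k_2)f^{ecd}+f^{eab}M^e_{cd}(k_3,k_4)}{(k_1+k_2)^2}
=\frac{M^e_{ad}(k_1,k_4)f^{ecb}+f^{ead}M^e_{cb}(k_3,k_2)}{(k_1+k_4)^2}.
\end{equation}
Set $d=a$, $c=b$ and sum. The right side vanishes, and we obtain
$m(k_1,k_2)+m(k_3,k_4)=0$ on $\sum k_i=0$. At fixed $k_1+k_2$ the momenta $k_1$
and $k_3$ vary independently. By Fubini's theorem, $m(k_1,k_2)=h(k_1+k_2)$ almost
everywhere, with $h$ an odd function.

The second condition in (\ref{M}) reads, on $k_1+k_2+k_3=0$,
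\begin{equation}
k_1\big(M^e_{ab}(k_1,k_2)+2gf^{eab}\big)=k_3\big(M^a_{eb}(k_3,k_2)+2gf^{aeb}\big).
\end{equation}
Contraction with $f^{eab}$ gives
\begin{equation}
2g\,(k_1+k_3)=k_1h(k_3)+k_3h(k_1).
\end{equation}
Under reversal of all momenta the left side is odd and the right side is even.
Hence $g=0$, contrary to our assumption. This completes the proof.

\medskip

We close with a remark on the role of the line in Sect.~III. On a spatial circle
even the charges of the non-Abelian theory are inequivalent. At a bosonic zero of
a nilpotent variation, its linearization is a differential, and the dimension of
the cohomology of this differential is unchanged by smooth invertible
transformations. For (\ref{sdual}) the cohomology consists, at every zero, of the
constant modes of $A_0,B,\bC,\bP$. Its dimension is four times that of the gauge
algebra. For (\ref{s}) at $E=B=0$ the dimension is $4\dim\ker D$, which is
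smaller whenever the adjoint holonomy of $A_1$ is nontrivial.

On the line, then, the BRST and dual BRST charges are always related by a
canonical transformation. In the U(1) theory and in BF theory this transformation
preserves the gauge-fixed dynamics, so the dual invariance follows from BRST
invariance. In non-Abelian Yang-Mills theory no admissible transformation does
so, for any value of $\xi$. There the dual symmetry is neither the BRST nor the
anti-BRST symmetry of the same action written in other variables.

\end{document}
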